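\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\ord}{{\rm ord}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Kss}{{\rm Kss}}
\newcommand{\Fut}{{\rm Fut}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
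\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\fX}{\mathbf{X}}

\title[K-semistable domains with many boundaries]{On the shape of the K-semistable domain for arbitrarily many boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: 14J45.
\newline\indent\emph{Keywords}: Log Fano pair, K-stability, K-semistable domain, polytope, wall crossing.}

\begin{document}

\begin{abstract}
Let $X$ be a Fano variety of dimension $d$ and let $D_1,\dots,D_k\sim_\bQ-K_X$ be effective. C.~Zhou proved that the K-semistable domain of $(X,\sum D_j)$ is a rational polytope, and that only finitely many polytopes occur once $d$, $k$, the volume and the index are fixed. We prove a form of this theorem that is uniform in $k$. Every vertex has at most $d+1$ non-zero barycentric coordinates. If the volume is bounded below and the coefficients satisfy the DCC, then the vertices have bounded denominators, the domain is cut out by $O(k^d)$ inequalities with bounded integer coefficients, at most $k^{O(k)}$ domains occur, and $2^{O(k^2)}$ chambers control the wall crossing. These orders of growth are optimal, and neither hypothesis can be omitted.
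\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this article are defined over $\bC$.

The K-moduli space of log Fano pairs changes when the coefficients of the boundary cross certain walls. For one boundary divisor proportional to $-K_X$, the finiteness of the walls was proved in \cite{ADL24, Zho23a}. For several boundaries, the walls come from the faces of the following convex sets.

\begin{definition}\label{def: E}
Let $d,k$ be positive integers, $v\geq 0$ a real number and $\Phi\subset\bQ_{>0}$ a set. Put $\Delta^k:=\{(x_1,\dots,x_k)\in\bQ_{\geq0}^k\mid \sum x_j<1\}$. We denote by $\mE(d,k,v,\Phi)$ the set of pairs $(X,\sum_{j=1}^kD_j)$ such that
\begin{enumerate}
\item $X$ is a Fano variety of dimension $d$ with $(-K_X)^d\geq v$;
\item each $D_j\sim_\bQ-K_X$ is effective, with coefficients in $\Phi$;
\item $(X,\sum c_jD_j)$ is a K-semistable log Fano pair for some $c\in\Delta^k$.
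\end{enumerate}
The \emph{K-semistable domain} $\Kss(X,\sum D_j)\subset\overline{\Delta^k}$ is the closure of the set of all $c$ as in (3). We put $x_0:=1-\sum_{j=1}^kx_j$ and call $x_0,\dots,x_k$ the \emph{barycentric coordinates} on $\overline{\Delta^k}$.
\end{definition}

Our starting point is the main theorem of \cite{Zho23b}, which rests on a boundedness result of Loginov and Zhou \cite{LoZ23}.

\begin{theorem}[\cite{Zho23b}]\label{thm: zhou}
Fix positive integers $d,k,I$ and $v>0$. For the pairs as above with $(-K_X)^d=v$ and $I(K_X+D_j)\sim0$ for all $j$, the K-semistable domains form a finite set of rational polytopes.
\end{theorem}

This theorem has since been extended in two directions. Liu and Zhou \cite{LiZ24} allow non-proportional boundaries in a log bounded family, and obtain finitely many semi-algebraic domains under a lower bound for the volume; see also \cite{Zho25}. Abban and Hattori \cite[Section 8]{AH26} allow a fixed extra boundary and replace the $D_j$ by linear systems. In these results $k$ is fixed, and the finiteness is qualitative. They do not say how complicated a vertex or a wall can be, or how many there are, when $k$ grows. Our main result answers these questions. It also weakens the hypotheses on the volume and on the coefficients.

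\begin{theorem}\label{thm: main1}
Fix a positive integer $d$, a number $v>0$ and a DCC set $\Phi\subset \bQ_{>0}$. There is a positive integer $C$, depending only on $d,v,\Phi$, such that the following hold for every $k$.
\begin{enumerate}
\item The K-semistable domain of a pair in $\mE(d,k,v,\Phi)$ is a rational polytope. Each vertex has at most $d+1$ non-zero barycentric coordinates, and they lie in $\frac1C\bZ$. In particular there are $O(k^{d+1})$ vertices.
\item This polytope is cut out in $\overline{\Delta^k}$ by at most $Ck^d$ inequalities $\sum_{j=0}^ka_jx_j\geq0$, where the $a_j$ are integers with $|a_j|\leq C$.
\item At most $(k+1)^{Ck}$ polytopes occur for the pairs in $\mE(d,k,v,\Phi)$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm: zhou} follows by taking $\Phi=\frac1I\bZ_{>0}$; it is not used in our proof. Part of the description holds with no condition on the volume, although the pairs are then unbounded.

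\begin{theorem}\label{thm: main2}
Let $P$ be the K-semistable domain of a pair in $\mE(d,k,0,\Phi)$.
\begin{enumerate}
\item Every $s$-dimensional face of $P$ lies in a face of $\overline{\Delta^k}$ of dimension at most $d+s$.
\item If $\Phi$ satisfies the DCC, there are $\epsilon>0$ and a positive integer $C_0$, depending only on $d$ and $\Phi$, such that every vertex $x$ of $P$ satisfies either $x_0\geq\epsilon$, or $x_0=0$ and $C_0x\in\bZ^{k+1}$.
\end{enumerate}
\end{theorem}

For instance, if some combination of the $D_j$ gives a K-semistable log Fano pair, then so does a combination of at most $d$ of them. Since Theorem \ref{thm: main1} is uniform in $k$, we may add a large number of general boundaries. This gives information on the $\delta$-invariant outside the K-semistable domain.

\begin{corollary}\label{cor: delta}
Let $d,v,\Phi$ be as in Theorem \ref{thm: main1}. There is $C=C(d,v,\Phi)$ such that for every $k$ and every $(X,\sum D_j)\in\mE(d,k,v,\Phi)$, there are at most $Ck^d$ prime divisors $E_i$ over $X$ with
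$$\min\{1,\delta(X,\textstyle\sum x_jD_j)\}=\displaystyle\min\Big\{1,\ \min_i\frac{A_{X,\sum x_jD_j}(E_i)}{S_{X,\sum x_jD_j}(E_i)}\Big\}$$
for all $x\in\Delta^k$ such that $(X,\sum x_jD_j)$ is klt. Each ratio is a quotient of linear forms in $x_0,\dots,x_k$ with integer coefficients of absolute value at most $C$.
\end{corollary}

For wall crossing, we obtain a chamber decomposition that is described for all $k$ by a single integer.

\begin{corollary}\label{cor: chambers}
Let $d,v,\Phi$ be as in Theorem \ref{thm: main1}. There is $C=C(d,v,\Phi)$ with the following property. Divide $\Delta^k$ into cells according to the signs $(+,0,-)$ of all forms $\sum_{j=0}^ka_jx_j$ with $a_j\in\bZ$ and $|a_j|\leq C$. For every $(X,\sum D_j)\in\mE(d,k,v,\Phi)$, the K-semistability, K-polystability and K-stability of $(X,\sum x_jD_j)$ depend only on the cell of $x$. There are $2^{O(k^2)}$ cells.
\end{corollary}

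These bounds have the right order, and the finiteness does need a lower bound for the volume.

\begin{theorem}\label{thm: sharp}
Let $v\leq(d+1)^d$ and $d+1\in\Phi$. There is $c=c(d)>0$ such that the following hold for $\mE(d,k,v,\Phi)$ and all large $k$.
\begin{enumerate}
\item Some domain has $\binom{k}{d+1}$ vertices with $d+1$ non-zero coordinates.
\item Some domain cannot be cut out by fewer than $ck^d$ linear inequalities.
\item At least $k^{ck}$ domains occur.
\item Any partition of $\Delta^k$ on whose parts the K-semistability of every pair is constant has at least $2^{ck^2}$ parts.
\end{enumerate}
Moreover, for $d\geq2$ and every rational $q\in(0,\frac14)$, there is a Fano variety $X$ of dimension $d$ and $D\in|-K_X|$ with $\Kss(X,D)=\{q\}$.
\end{theorem}

We prove Theorems \ref{thm: main1} and \ref{thm: main2} in a wider setting, in which $X$ need not be Fano and only the classes $K_X+B$ of the boundaries $B$ are proportional (Theorems \ref{thm: shape} and \ref{thm: finite}). This covers a fixed extra boundary. It also gives a statement on arbitrary log Fano pairs.

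\begin{corollary}\label{cor: caratheodory}
Let $(X,\Delta)$ be a K-semistable log Fano pair of dimension $d$, and let $\rho$ be the dimension of the span of the components of $\Delta$ in ${\rm Cl}(X)_\bQ$. Then $\Delta$ is a convex combination of effective divisors $\Delta_i\sim_\bQ\Delta$ such that each $(X,\Delta_i)$ is a K-semistable log Fano pair and $\Delta_i$ has at most $d+\rho$ components.
\end{corollary}

Let us outline the proof. As in \cite{Zho23b}, we use that optimal destabilizations near the domain have bounded central fibers, as long as $x_0$ is bounded away from $0$. We decompose them along the rays of a fixed fan, as is done in variation of GIT \cite{DH98, Tha96}. The fan does not depend on $k$, which bounds the inequalities. Next, at a K-polystable point the only local obstruction to K-semistability is the Futaki character of a torus of dimension at most $d$. Hence a vertex with $x_0>0$ has small support, and it is the whole domain of some degeneration. By the ACC for log canonical thresholds, one-point domains cannot approach the hyperplane $x_0=0$. The ACC is used near this hyperplane in \cite{ADL24, LoZ23} as well, and it is applied to pairs that are log canonical for just one value of a parameter in \cite{Opt26}. Finally, we count inequalities by adapting to valuations the linear independence argument of R\'onyai, Babai and Ganapathy \cite{RBG01}. A bound of the same order for definable families over valued fields is due to Basu and Patel \cite{BP21}.

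Section \ref{sec: pre} collects the results that we use and sets up the wider setting. Section \ref{sec: bdd} bounds the destabilizing test configurations. We study the faces of the domain in Section \ref{sec: shape} and do the counting in Section \ref{sec: finite}. Section \ref{sec: wall} treats the $\delta$-invariant and the chambers, and Section \ref{sec: ex} contains the examples.

\section{Preliminaries}\label{sec: pre}

A \emph{log pair} $(X,B)$ is a normal projective variety with an effective $\bQ$-divisor such that $K_X+B$ is $\bQ$-Cartier. It is \emph{log Fano} if it is klt and $-K_X-B$ is ample, and $X$ is \emph{Fano} if $(X,0)$ is log Fano. Real coefficients will occur only in statements on log discrepancies. We follow \cite{KM98} for singularities of pairs. A set satisfies the \emph{DCC} (resp.\ \emph{ACC}) if it contains no infinite strictly decreasing (resp.\ increasing) sequence. If $\Phi\subset\bQ_{>0}$ satisfies the DCC, so does the set $\Phi^+$ of finite sums of its elements.

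\subsection{K-stability}
Let $L$ be an ample $\bQ$-divisor on $X$, let $d=\dim X$, and let $E$ be a prime divisor over $X$. We write $A_{X,B}(E)$ for the log discrepancy and put
$$S_L(E):=\frac1{L^d}\int_0^\infty\vol(L-sE)\,{\rm d}s>0.$$
Then $S_{cL}=cS_L$. By a \emph{valuation} we mean $\nu=c\cdot\ord_E$ with $c\geq0$, and we extend $A$ and $S$ to valuations by homogeneity. For a log Fano pair, $S_{X,B}:=S_{-K_X-B}$ and $\delta(X,B):=\inf_EA_{X,B}(E)/S_{X,B}(E)$. The pair is \emph{K-semistable} if $\delta(X,B)\geq1$.

\subsection{Test configurations}
We use the conventions of \cite{BHJ17}. In particular, a test configuration $(\mX,\mL)\to\bA^1$ of $(X,L)$ need not be normal; $\mL$ is always relatively ample. Take $r$ with $r\mL$ Cartier. For $m\gg0$, write the dimension and the total weight of $H^0(\mX_0,mr\mL_0)$ as
$$a_0m^d+a_1m^{d-1}+\cdots\qquad\text{and}\qquad w(m)=b_0m^{d+1}+b_1m^d+\cdots.$$
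The closure of a prime divisor of $X$ is a test configuration of that divisor. Let $\tilde a_0m^{d-1}$ and $\tilde b_0m^d$ be the corresponding leading terms. Extend $\tilde a_0$, $\tilde b_0$ and the closure $\mB$ linearly to any $\bQ$-divisor $B$. The \emph{generalized Futaki invariant} is
\begin{equation}\label{eq: fut}
\Fut(\mX,\mB):=\frac{2(a_1b_0-a_0b_1)+a_0\tilde b_0-\tilde a_0b_0}{a_0^2}.
\end{equation}
It is an affine function of $B$, and it is unchanged when the polarization is rescaled.

Let $(X,B)$ be log Fano, polarized by a positive multiple of $-K_X-B$. A test configuration is \emph{special} if $(\mX,\mX_0+\mB)$ is plt and $\mL$ is $\bQ$-linearly equivalent to a multiple of $-K_\mX-\mB$. A K-semistable pair is \emph{K-polystable} (resp.\ \emph{K-stable}) if every normal test configuration with $\Fut=0$ is a product (resp.\ trivial).

\begin{theorem}\label{thm: known}
Let $(X,B)$ be a log Fano pair.
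\begin{enumerate}
\item {\rm(\cite{Fuj19, Li17, BHJ17})} It is K-semistable if and only if $\Fut\geq0$ for all test configurations. For a special test configuration, $\nu:=\ord_{\mX_0}|_{\bC(X)}$ is a valuation and $\Fut(\mX,\mB)=A_{X,B}(\nu)-S_{X,B}(\nu)$.
\item {\rm(\cite{LXZ22, BLZ22})} If $\delta(X,B)<1$, there is a special test configuration with $\Fut<0$ whose central fiber has the same $\delta$-invariant.
\item {\rm(\cite{BL22})} If some special test configuration has a K-semistable central fiber, then $(X,B)$ is K-semistable.
\item {\rm(\cite{LX14, LWX21})} If $(X,B)$ is K-semistable, it has a special test configuration with K-polystable central fiber. It is K-polystable (resp.\ K-stable) if and only if every special test configuration with K-semistable central fiber is a product (resp.\ trivial).
\end{enumerate}
\end{theorem}

\subsection{Singularities}

\begin{theorem}[{\cite[Theorem 1.5]{XZ21}}]\label{thm: xz}
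Let $(X,B)$ be a log Fano pair of dimension $d$. At every point of $X$, the local fundamental group of the smooth locus has order at most $(d+1)^d/\big(\delta(X,B)^d(-K_X-B)^d\big)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{HMX14}}]\label{thm: acc}
Fix $d$ and a DCC set $\Psi\subset\bR_{\geq 0}$. The thresholds ${\rm lct}(Y;M)$, where $Y$ is log canonical of dimension $d$ and $M$ is an $\bR$-Cartier divisor with coefficients in $\Psi$, satisfy the ACC.
\end{theorem}

\subsection{Boundary systems}
Let $e_0,\dots,e_k$ be the standard basis of $\bR^{k+1}$ and $\sigma_k$ its convex hull. The \emph{support} of a subset of $\sigma_k$ is the set of $j$ such that $x_j$ does not vanish identically on it.

\begin{definition}
A \emph{boundary system} $\fX=(X;B_0,\dots,B_k)$ of \emph{type} $t\in\{0,1\}^{k+1}\setminus\{0\}$ consists of log pairs $(X,B_j)$ with $K_X+B_j\sim_\bQ-t_jL$ for an ample $\bQ$-divisor $L$. We always take $L=-K_X-B_j$ for some $j$ with $t_j=1$. Put $B_x:=\sum x_jB_j$ and $t(x):=\sum t_jx_j$. Each valuation $\nu$ gives a linear form
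$$\ell_\nu(x):=\sum_{j=0}^kx_j\big(A_{X,B_j}(\nu)-t_jS_L(\nu)\big),$$
which equals $A_{X,B_x}(\nu)-t(x)S_L(\nu)$ on $\sigma_k$. We define the closed convex set
$$P(\fX):=\{x\in\sigma_k\mid\ell_\nu(x)\geq0\text{ for all }\nu\},$$
and call $\fX$ \emph{semistable} if $P(\fX)$ contains a rational point with $t(x)>0$.
\end{definition}

A rational point with $t(x)>0$ lies in $P(\fX)$ if and only if $(X,B_x)$ is a K-semistable log Fano pair. A point with $t(x)=0$ lies in $P(\fX)$ if and only if $(X,B_x)$ is log canonical. If $J$ contains an index with $t_j=1$, the $B_j$ with $j\in J$ form a system $\fX_J$, and $P(\fX_J)$ is the part of $P(\fX)$ supported in $J$. A pair in Definition \ref{def: E} gives the semistable system $(X;0,D_1,\dots,D_k)$, with $t(x)=x_0$.

A test configuration $(\mX,\mL)$ of $(X,L)$ gives a linear form
$$\Fut_\mX(x):=\sum x_j\Fut(\mX,\mB_j),$$
which equals $\Fut(\mX,\mB_x)$ at the rational points of $\sigma_k$.

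\begin{lemma}\label{lem: specialization}
Suppose that $X':=\mX_0$ is normal, and let $B'_j$ be the cycle $\mB_j\cdot X'$. Then $\fX':=(X';B'_0,\dots,B'_k)$ is a boundary system of the same type and with the same volume $L^d$. The coefficients of $B'_j$ are sums of coefficients of $B_j$.

Suppose also that $(X',B'_x)$ is klt for a rational $x\in\sigma_k$ with $t(x)>0$. Then $(X,B_x)$ is log Fano, $(\mX,\mB_x)$ is special, and $\Fut_\mX=\ell_\nu$ for a valuation $\nu$. If $x\in P(\fX')$, then $x\in P(\fX)$.
\end{lemma}

When such an $x$ exists, we say that $\mX$ is \emph{special for $\fX$}.

\begin{proof}
The variety $\mX$ is normal, and it is smooth at the codimension one points of $X'$. The divisor $K_\mX+\mB_j+t_j\mL$ is $\bQ$-linearly trivial off the principal prime divisor $X'$, hence on $\mX$. Restriction to $X'$ gives the first part.

If $(X',B'_x)$ is klt, then $(\mX,X'+\mB_x)$ is plt near $X'$ by inversion of adjunction, and everywhere by $\bC^*$-equivariance. This also applies to all rational points of $\sigma_k$ near $x$. They span $\bR^{k+1}$, so $\Fut_\mX=\ell_\nu$ by Theorem \ref{thm: known}(1). The last claim is Theorem \ref{thm: known}(3).
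\end{proof}

\section{Boundedness}\label{sec: bdd}

In this section we fix positive integers $d$ and $I$, a number $v>0$ and a rational number $\eta>0$. All constants depend only on these data, and not on $k$.

We will use the following estimate. If $X\subset\bP^N$ is normal of dimension $d$ and $G$ is an effective Weil divisor, then
\begin{equation}\label{eq: sections}
h^0(X,G)\leq\binom{\deg G+d}{d}.
\end{equation}
Indeed, a non-zero section vanishes to order at most $\deg G$ at a smooth point.

\begin{lemma}\label{lem: embedding}
There are a multiple $r$ of $I$ and a finite set $\mH$ of polynomials with the following property. Let $\fX$ be a boundary system of dimension $d$ with $L^d\geq v$, such that $IB_j$ is integral whenever $t_j=1$. Suppose that for some rational $x\in\sigma_k$ with $t(x)\geq\eta$, the pair $(X,B_x)$ is log Fano with $\delta(X,B_x)\geq\frac12$. Then
\begin{enumerate}
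\item $\frac rIG$ is Cartier for every $\bQ$-Cartier Weil divisor $G$ on $X$;
\item $H:=rL$ is very ample, has no higher cohomology, and has Hilbert polynomial in $\mH$;
\item with respect to $H$, the degree of $-K_X$ lies in a fixed finite set, and $\deg B_j\leq\deg(-K_X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups in Theorem \ref{thm: xz} have order at most $(2d+2)^d/(\eta^dL^d)$. This bounds $L^d$ from above. Since $L^d\geq v$, it also bounds the degrees of local index one covers, which gives (1). By effective base point freeness \cite[Theorem 1.1, Lemma 1.2]{Kol93} on the klt pair $(X,B_x)$, a fixed multiple $H$ of $L$ is very ample.

By Kawamata--Viehweg vanishing, $mH$ has no higher cohomology for $m\geq0$. So \eqref{eq: sections} bounds the integers $\chi(mH)$ for $0\leq m\leq d$, which proves (2). The second coefficient of the Hilbert polynomial determines $\deg(-K_X)$, and $-K_X-B_j$ is nef. This gives (3).
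\end{proof}

Let $\fX$ be as in the lemma, and assume now that all the $IB_j$ are integral. Embed $X\subset\bP^N$ by $|H|$. A one parameter subgroup $\lambda$ of $\GL_{N+1}$ gives a test configuration $\mX_\lambda\subset\bP^N\times\bA^1$, and we write $\Fut_\lambda:=\Fut_{\mX_\lambda}$.

Choose $m_0$ such that all subschemes of $\bP^N$ with Hilbert polynomial in $\mH$ are $m_0$-regular. Let $u^{(m)}$ be the $m$-th Hilbert point of $X$, for $m_0\leq m\leq m_0+d+1$. Let $u_j$ be the Chow form of the cycle $IB_j$, with $u_j=1$ if $B_j=0$. By Lemma \ref{lem: embedding}, each of these vectors lies in one of finitely many representations of the groups $\GL_{N+1}$. This list of representations does not depend on $k$.

For such a vector $u$, let $\mu(u,\lambda)$ be the smallest weight of $\lambda$ that occurs in $u$. Up to signs fixed by the conventions, $w(m)$ is $\mu(u^{(m)},\lambda)$, and $d!\,\tilde b_0$ for the cycle $IB_j$ is $\mu(u_j,\lambda)$; see \cite[Section 2]{Mum77}. For $m\geq m_0$, the function $w(m)$ is a polynomial of degree at most $d+1$, so $b_0$ and $b_1$ are fixed linear combinations of the $d+2$ values above. Thus \eqref{eq: fut} becomes
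\begin{equation}\label{eq: weights}
\Fut_\lambda(e_j)=\sum_{m=m_0}^{m_0+d+1}p_m\,\mu(u^{(m)},\lambda)+q\,\mu(u_j,\lambda),
\end{equation}
where $p_m,q\in\bQ$ depend only on $I$, $m_0$, the Hilbert polynomial of $X$, and $\deg B_j$.

Identify the diagonal one parameter subgroups with $\bZ^{N+1}\subset\bR^{N+1}$. Consider the coordinate hyperplanes and the hyperplanes $\{\chi=\chi'\}$, where $\chi\neq\chi'$ are weights of the diagonal torus in one of our representations. They cut $\bR^{N+1}$ into a finite fan $\Sigma$ of pointed rational cones.

\begin{definition}
A one parameter subgroup of $\GL_{N+1}$ is \emph{elementary} if it is conjugate to the primitive generator of a ray of $\Sigma$. We put
$$\mF(\fX):=\{\Fut_\lambda\mid\lambda\text{ is elementary and $\mX_\lambda$ is special for }\fX\}.$$
\end{definition}

\begin{proposition}\label{prop: elementary}
There is a finite set $V\subset\bQ$ with the following property. Let $\fX$ be a boundary system of dimension $d$ with $L^d\geq v$ and all $IB_j$ integral. Suppose that $P(\fX)$ contains a rational point with $t(x)\geq\eta$. Then the forms in $\mF(\fX)$ have coefficients in $V$, and
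$$P(\fX)\cap\{t\geq\eta\}=\{x\in\sigma_k\mid t(x)\geq\eta,\ \ell(x)\geq0\text{ for all }\ell\in\mF(\fX)\}.$$
\end{proposition}

\begin{proof}
For elementary $\lambda$, the integers $\mu(u,\lambda)$ are bounded, so \eqref{eq: weights} gives $V$. Denote the left side by $P_\eta$ and the right side by $Q$. Then $Q$ is a rational polytope, and $P_\eta\subset Q$ by Lemma \ref{lem: specialization}. Suppose that $P_\eta\neq Q$.

\emph{Step 1.} We find a rational $x\in Q$ such that $(X,B_x)$ is log Fano and $\frac12\leq\delta(X,B_x)<1$. Since $Q$ is connected and $P_\eta$ is closed and non-empty, some $y\in P_\eta$ is a limit of rational points $x\in Q\setminus P_\eta$. The pair $(X,B_y)$ is klt, as $A_{X,B_y}\geq t(y)S_L$. Put $z:=y+4(x-y)$. For $x$ close to $y$, a log resolution shows that $A_{X,B_z}\geq0$; here $B_z$ need not be effective. Hence, for $x$ close to $y$,
$$A_{X,B_x}=\tfrac34A_{X,B_y}+\tfrac14A_{X,B_z}\geq\tfrac34t(y)S_L\geq\tfrac12t(x)S_L.$$

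\emph{Step 2.} Let $\mX$ be the special test configuration of $(X,B_x)$ from Theorem \ref{thm: known}(2), with central fiber $\fX'$. Then $\Fut_\mX(x)<0$, and Lemma \ref{lem: embedding} applies to both $\fX$ and $\fX'$. Write $L=-K_X-B_j$ and $\mL=-K_\mX-\mB_j$.

The sheaf $\mO_\mX(r\mL)$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM98}. Its restriction to $X'$ is therefore reflexive, so it is the line bundle $\mO_{X'}(rL')$. It follows that $r\mL$ is Cartier. On each fiber it is very ample and has no higher cohomology. Its direct image is then an equivariant vector bundle on $\bA^1$, which embeds $\mX$ in $\bP^N\times\bA^1$. Thus $\mX=\mX_\lambda$ for some $\lambda$.

\emph{Step 3.} Choose coordinates in which $\lambda$ is diagonal, and let $\tau\in\Sigma$ contain $\lambda$ in its relative interior. Let $u$ be one of the vectors $u^{(m)},u_j$. By the definition of $\Sigma$, a weight occurring in $u$ that is minimal for $\lambda$ is minimal for every $\gamma\in\tau$. Hence $\mu(u,\cdot)$ is linear on $\tau$. Moreover, the $\lambda$-limit of the $\gamma$-limit of $[u]$ is the $\lambda$-limit of $[u]$.

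By \eqref{eq: weights}, $\gamma\mapsto\Fut_\gamma(x)$ is linear on $\tau$. So $\Fut_\gamma(x)<0$ for the primitive generator $\gamma$ of some ray of $\tau$. Let $X''$ and $B''_j$ be the $\gamma$-limits of $X$ and $B_j$. Their $\lambda$-limits are $X'$ and $B'_j$. In particular $X''$ is normal, since normality is open in flat projective families. By Lemma \ref{lem: specialization}, $\fX''$ is a boundary system. The same lemma, applied to the degeneration of $\fX''$ to $\fX'$, shows that $(X'',B''_x)$ is klt. Thus $\mX_\gamma$ is special for $\fX$ and $\Fut_\gamma\in\mF(\fX)$. This contradicts $x\in Q$.
\end{proof}

\begin{remark}\label{rem: dense}
The proposition applies to any one semistable system, with suitable $v,I$ and every small rational $\eta>0$. So the sets $P(\fX)\cap\{t\geq\eta\}$ are rational polytopes. By convexity, the rational points with $t>0$ are dense in $P(\fX)$. In particular, $\Kss(X,\sum D_j)=P(X;0,D_1,\dots,D_k)$.
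\end{remark}

\section{The shape of the K-semistable domain}\label{sec: shape}

In this section all boundary systems have dimension $d$. We make no assumption on their volume.

\begin{lemma}\label{lem: polystable}
Let $x\in\sigma_k$ be a rational point with all coordinates positive, such that $(X,B_x)$ is a K-polystable log Fano pair. Then $\dim P(\fX)\geq k-d$, and $x$ lies in the relative interior of $P(\fX)$.
\end{lemma}

\begin{proof}
Let $G$ be the identity component of the linear algebraic group ${\rm Aut}(X,B_x)$. It preserves every component of $B_x$, hence every $B_j$. A maximal torus $T\subset G$ acts faithfully on $X$, so $\dim T\leq d$.

A one parameter subgroup $\xi$ of $G$ gives a product test configuration, which is special for $\fX$. Its form $\Fut_\xi$ is non-negative on $P(\fX)$ by Lemma \ref{lem: specialization}. This form is invariant under conjugation in $G$, and by \eqref{eq: fut} it is additive in $\xi\in{\rm Hom}(\bC^*,T)$. Therefore $P(\fX)$ lies in the affine space
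$$\Lambda:=\Big\{y\in\bR^{k+1}\ \Big|\ \sum y_j=1,\ \Fut_\xi(y)=0\text{ for all }\xi\Big\},$$
and $\dim\Lambda\geq k-d$.

By Proposition \ref{prop: elementary} with $\eta<t(x)$, the finitely many forms in $\mF(\fX)$ cut out $P(\fX)$ in $\{\sum y_j=1\}$ near $x$. If one of them vanishes at $x$, its test configuration is a product, by K-polystability. The form is then some $\Fut_\xi$, so it vanishes on $\Lambda$. The other forms are positive at $x$. Thus $P(\fX)$ contains a neighborhood of $x$ in $\Lambda$.
\end{proof}

\begin{lemma}\label{lem: degeneration}
Let $\fX$ have coefficients in $\Phi$, and let $x\in P(\fX)$ be a rational point with all coordinates positive. There is a semistable system $\fX'$ of the same type, with coefficients in $\Phi^+$, such that $x\in P(\fX')$, $\dim P(\fX')\geq k-d$, and $P(\fX')$ lies in the smallest face of $P(\fX)$ containing $x$.
\end{lemma}

\begin{proof}
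Let $\fX'$ be the central fiber of a K-polystable degeneration of $(X,B_x)$, given by Theorem \ref{thm: known}(4). Then $P(\fX')\subset P(\fX)$ by Lemma \ref{lem: specialization} and Remark \ref{rem: dense}. By Lemma \ref{lem: polystable}, $\dim P(\fX')\geq k-d$ and $x$ is a relative interior point of $P(\fX')$. Hence any face of $P(\fX)$ that contains $x$ contains $P(\fX')$.
\end{proof}

\begin{lemma}\label{lem: limit}
Let $\fX_i$ be a sequence of semistable systems with the same $k$ and the same type, and with coefficients in a DCC set $\Phi$. Suppose that $x^{(i)}\in P(\fX_i)$ converges to a point $x$ with $t(x)=0$. Then $x\in P(\fX_i)$ for $i\gg0$.
\end{lemma}

\begin{proof}
Let $Y_i\to X_i$ be a small $\bQ$-factorialization \cite{BCHM10}, and use the same letters for strict transforms. The pair $(Y_i,B_{i,x^{(i)}})$ is log canonical. We have $B_{i,x^{(i)}}\geq c_iB_{i,x}$, where $c_i:=\min\{x_j^{(i)}/x_j\mid x_j>0\}$ tends to $1$. Hence ${\rm lct}(Y_i;B_{i,x})\geq c_i$.

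The coefficients of $B_{i,x}$ lie in the DCC set $\sum_jx_j\cdot(\Phi\cup\{0\})$. By Theorem \ref{thm: acc}, these thresholds are at least $1$ for $i\gg0$. So $(X_i,B_{i,x})$ is log canonical, which means that $x\in P(\fX_i)$.
\end{proof}

\begin{lemma}\label{lem: gap}
Let $\fX$ be semistable, and let $x$ be an extreme point of $P(\fX)$ with $t(x)>0$. Then $x$ is rational and has at most $d+1$ non-zero coordinates. If the coefficients of $\fX$ lie in a DCC set $\Phi$, then $t(x)\geq\epsilon$ for some $\epsilon=\epsilon(d,\Phi)>0$.
\end{lemma}

\begin{proof}
The point $x$ is rational by Remark \ref{rem: dense}. Replace $\fX$ by $\fX_J$, where $J$ is the support of $x$. Lemma \ref{lem: degeneration} gives a system $\fX'$ with $P(\fX')=\{x\}$, and shows that $k\leq d$.

Suppose that no $\epsilon$ exists. Then there are semistable systems $\fX'_i$ with $k\leq d$, with coefficients in $\Phi^+$, and with $P(\fX'_i)=\{x^{(i)}\}$, where $0<t(x^{(i)})\to0$. Passing to a subsequence, we may assume that $k$ and the type are constant and that $x^{(i)}$ converges to a point $y$. Then $t(y)=0$, while Lemma \ref{lem: limit} gives $y=x^{(i)}$ for $i\gg0$. This is a contradiction.
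\end{proof}

\begin{theorem}\label{thm: shape}
Let $\fX$ be a semistable boundary system of dimension $d$.
\begin{enumerate}
\item $P(\fX)$ is a rational polytope, and the support of an $s$-dimensional face has at most $d+s+1$ elements.
\item Suppose that the coefficients lie in a DCC set $\Phi$. There are $\epsilon>0$ and $C_0\in\bZ_{>0}$, depending only on $d$ and $\Phi$, such that every vertex $x$ satisfies either $t(x)\geq\epsilon$, or $t(x)=0$ and $C_0x\in\bZ^{k+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $P=P(\fX)$. One system has finitely many coefficients, so in both parts we may assume that they lie in a DCC set $\Phi=\Phi^+$. Take a rational $\epsilon$ as in Lemma \ref{lem: gap}.

(1) The extreme points of $P$ with $t>0$ are vertices of the rational polytope $P\cap\{t\geq\epsilon\}$. The others are extreme points of $P\cap\{t=0\}$. This set is also a rational polytope, because log canonicity can be tested on one log resolution. So $P$ is a rational polytope.

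Let $F$ be an $s$-dimensional face with support $J$. Suppose first that $F\not\subset\{t=0\}$. A rational point in the relative interior of $F$ has support $J$. Lemma \ref{lem: degeneration}, applied to $\fX_J$ and this point, gives $s\geq|J|-1-d$.

Suppose next that $F\subset\{t=0\}$. The $(s+1)$-dimensional faces containing $F$ span the affine hull of $P$, so one of them is not contained in $\{t=0\}$. Its support has at most $d+s+2$ elements. It contains $J$ and an index $j$ with $t_j=1$, which is not in $J$. Hence $|J|\leq d+s+1$.

(2) Let $x$ be a vertex with $t(x)=0$. Choose an edge $e\ni x$ not contained in $\{t=0\}$, and restrict $\fX$ to the support of $e$. By (1), we now have $k\leq d+1$. Take a rational interior point $y$ of $e$ with $t(y)<\epsilon$. Lemma \ref{lem: degeneration} gives $\fX'$ with $y\in P(\fX')\subset e$. The point of $P(\fX')$ where $t$ is smallest is extreme and has $t<\epsilon$. By Lemma \ref{lem: gap}, it is $x$. Thus
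$$P(\fX')\cap\{t=0\}=\{x\}.$$

If infinitely many points of $\bigcup_{k\leq d+1}\sigma_k$ arose in this way, we could find a convergent sequence of distinct ones, coming from systems with the same $k$ and type. By Lemma \ref{lem: limit}, almost all of them would equal the limit, which is absurd. So only finitely many points arise, and we let $C_0$ be a common denominator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
Combine Theorem \ref{thm: shape} and Remark \ref{rem: dense}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: caratheodory}]
The effective $\bR$-divisors supported on ${\rm Supp}\,\Delta$ and $\bR$-linearly equivalent to $\Delta$ form a rational polytope $R$. Its vertices form a semistable system $\fX$ of type $(1,\dots,1)$. The image $R'\subset R$ of $P(\fX)$ under $x\mapsto B_x$ is a rational polytope containing $\Delta$. It consists of the $B\in R$ with $A_{X,B}\geq S_{X,\Delta}$, so its vertices give K-semistable log Fano pairs.

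Let $\Delta'$ be a vertex of $R'$, with $n$ components. The smallest face of $R$ containing $\Delta'$ has dimension $s\geq n-\rho$. In this face, choose a rational $s$-simplex with $\Delta'$ in its relative interior. The vertices of the simplex form a boundary system. For this system, $\Delta'$ gives an extreme point of the domain with $s+1$ non-zero coordinates. By Lemma \ref{lem: gap}, $s\leq d$, so $n\leq d+\rho$.
\end{proof}

\section{Uniform finiteness of polytopes}\label{sec: finite}

Fix $d$, $I$, $v>0$ and a DCC set $\Phi\subset\bQ_{>0}$. Let $\mS_k$ be the set of semistable systems $(X;B_0,\dots,B_k)$ of dimension $d$ with $L^d\geq v$, such that $IB_j$ is integral when $t_j=1$, and $B_j$ has coefficients in $\Phi$ when $t_j=0$. In this section, constants depend only on $d,I,v,\Phi$.

Let $\epsilon$ be given by Theorem \ref{thm: shape} for the set $\Phi\cup\frac1I\bZ_{>0}$, and fix a rational $0<\eta<\epsilon$. For $\fX\in\mS_k$, the polytope $P(\fX)$ has a vertex with $t\geq\epsilon$. So Lemma \ref{lem: embedding} applies to $\fX$.

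Let $t_j=0$, and let $b$ be a coefficient of $B_j$. Then $n:=\deg B_j=\deg(-K_X)$ lies in a fixed finite set, and $n-b\in\Phi^+\cup\{0\}$. The set of all such $b$ thus satisfies both the DCC and the ACC, so it is finite. After enlarging $I$, we may assume that \emph{all $IB_j$ are integral}. Then Section \ref{sec: bdd} applies to every $\fX\in\mS_k$, and we use its notation.

\begin{lemma}\label{lem: count}
For every finite set $V\subset\bQ$, there is a constant $C_V$ with the following property. For all $k$ and $\fX\in\mS_k$, at most $C_V(k+1)^d$ distinct forms $\ell_\nu$ have all their coefficients in $V$.
\end{lemma}

\begin{proof}
For each $j$, let $j^*$ be the least index with $t_{j^*}=t_j$. The divisor $r(B_j-B_{j^*})$ is Cartier by Lemma \ref{lem: embedding}(1), and it is numerically trivial. By Kawamata--Viehweg vanishing it has $h^0=\chi(\mO_X)=1$. So it is the divisor of a rational function $f_j$, and
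$$\nu(f_j)=r\big(\ell_\nu(e_{j^*})-\ell_\nu(e_j)\big).$$

Let $M$ be a common denominator of $V$. Let $W\subset\bZ^{k+1}$ be the set of vectors $(M\nu(f_j))_j$, where $\ell_\nu$ has coefficients in $V$. Their entries are bounded in absolute value by an integer $b$ independent of $k$. The form $\ell_\nu$ is determined by its vector in $W$ and by the at most two numbers $\ell_\nu(e_{j^*})\in V$. It therefore suffices to bound $|W|$.

We claim that the functions $f^{-a}:=\prod_jf_j^{-a_j}$, $a\in W$, are linearly independent over $\bC$. Suppose there is a non-trivial relation. Among its terms, choose $a$ of largest Euclidean norm, and choose $\nu$ with $a=(M\nu(f_j))_j$. Any other term $a'$ satisfies $\langle a,a'\rangle<\langle a,a\rangle$, so
$$M\nu(f^{-a'})=-\langle a,a'\rangle>-\langle a,a\rangle=M\nu(f^{-a}).$$
Thus exactly one term of the relation has minimal valuation, which is impossible.

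All the $f^{-a}$ lie in $H^0(X,G)$, where $G:=br\sum_j(B_j+B_{j^*})$. By Lemma \ref{lem: embedding}(3), $\deg G=O(k+1)$. Hence $|W|=O((k+1)^d)$ by \eqref{eq: sections}.
\end{proof}

\begin{theorem}\label{thm: finite}
There are a finite set $V\subset\bQ$ and a positive integer $C$ such that the following hold for every $k$.
\begin{enumerate}
\item For $\fX\in\mS_k$, the polytope $P(\fX)$ is cut out in $\sigma_k$ by the inequalities $\ell_\nu\geq0$ with coefficients in $V$. There are at most $C(k+1)^d$ of them.
\item The vertices of $P(\fX)$ lie in $\frac1C\bZ^{k+1}$.
\item The set $\{P(\fX)\mid\fX\in\mS_k\}$ has at most $(k+1)^{Ck}$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $k\geq1$. Take $V$ from Proposition \ref{prop: elementary}, and write $P=P(\fX)$.

(1) Let $Q\supset P$ be the polytope cut out in $\sigma_k$ by $\mF(\fX)$. By Lemmas \ref{lem: specialization} and \ref{lem: count}, it suffices to show that $Q=P$. Every vertex of $P$ with $t>0$ has $t>\eta$. So $P$ and $Q$ agree near such a vertex, by Proposition \ref{prop: elementary}. In particular they have the same affine hull.

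A facet of $P$ not contained in $\{t=0\}$ contains such a vertex. Its defining inequality holds on $Q$ near that vertex, with equality at the vertex, so it holds on all of $Q$ by convexity. A facet contained in $\{t=0\}$ is defined by $t\geq0$, which also holds on $Q$. Hence $Q=P$.

(2) Let $x$ be a vertex, with support $J$. By Theorem \ref{thm: shape}, $|J|\leq d+1$. By (1), $x$ is the unique solution in $\bR^J$ of $\sum x_j=1$ and $|J|-1$ homogeneous equations with coefficients in $V$. There are finitely many such linear systems, so the denominators are bounded.

(3) We first note that
\begin{equation}\label{eq: git}
P=\{x\in\sigma_k\mid\Fut_\lambda(x)\geq0\text{ for all elementary }\lambda\}.
\end{equation}
Indeed, the right side lies in $Q=P$, and it contains $P$ by Theorem \ref{thm: known}(1) and Remark \ref{rem: dense}. By (2) and Theorem \ref{thm: shape}, there is a set $Z\subset\sigma_k$ of $O(k^{d+1})$ points, each with bounded denominators and at most $d+1$ non-zero coordinates, such that every $P$ is the convex hull of $P\cap Z$.

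Fix the Hilbert polynomial of $X$ and the degrees of the $B_j$; there are $2^{O(k)}$ choices. The vectors $u^{(m)}$ and $u_0,\dots,u_k$ then have $O(k)$ coordinates in total. Let $x\in Z$. By \eqref{eq: weights}, $\Fut_\lambda(x)$ involves only the $u^{(m)}$ and at most $d+1$ of the $u_j$. For a ray generator $\gamma$ of $\Sigma$ and $g\in\GL_{N+1}$, the number $\mu(u,g^{-1}\gamma g)=\mu(gu,\gamma)$ depends only on which weight components of $gu$ vanish. By \eqref{eq: git} and Chevalley's theorem, $x\in P$ is thus a constructible condition on these boundedly many vectors.

This condition depends only on the Hilbert polynomial, the non-zero coordinates of $x$, and the degrees of the corresponding $B_j$. So it belongs to a finite list that is independent of $k$. It follows that $P$ is determined by the zero-pattern of $O(k^{d+1})$ fixed polynomials of bounded degree in $n=O(k)$ variables, that is, by which of them vanish. By \cite[Theorem 1.1]{RBG01}, polynomials in $n$ variables whose degrees sum to $e$ have at most $\binom{n+e}{n}$ zero-patterns. Here this number is $(k+1)^{O(k)}$.
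\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main1}]
Apply Theorems \ref{thm: shape} and \ref{thm: finite} to $(X;0,D_1,\dots,D_k)$, and multiply the forms by a common denominator of $V$.
\end{proof}

\section{The delta invariant and wall crossing}\label{sec: wall}

For $(X,\sum D_j)\in\mE(d,k,v,\Phi)$, we write $D_x:=\sum_{j=1}^kx_jD_j$ and $S_X:=S_{-K_X}$. Thus $S_{X,D_x}=x_0S_X$.

\begin{proof}[Proof of Corollary \ref{cor: delta}]
By Section \ref{sec: finite}, $H=-rK_X$ is very ample for some $r=r(d,v,\Phi)$. Let $V$ be given by Theorem \ref{thm: finite} for the set $\Phi\cup\{\frac1r\}$. Consider the non-trivial valuations $\nu$ for which
$$\big(A_X(\nu)-S_X(\nu),\ A_{X,D_1}(\nu),\ \dots,\ A_{X,D_k}(\nu),\ A_X(\nu)\big)\in V^{k+2}.$$
By Lemma \ref{lem: count}, they give $O(k^d)$ vectors. For each vector choose one such valuation $\nu_i=c_i\ord_{E_i}$. The vector determines the forms $A_{X,D_x}(\nu_i)$ and $x_0S_X(\nu_i)$, and their coefficients lie in a fixed finite set.

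Let $x\in\Delta^k$ with $(X,D_x)$ klt. Let $\theta>0$ be a rational number smaller than the right side of the asserted formula. It suffices to show that $\delta(X,D_x)\geq\theta$.

For $n>d$, take general $rG_1,\dots,rG_n\in|H|$, so that no point lies on more than $d$ of them. Consider the system $\fX_n:=(X;0,D_1,\dots,D_k,G_1,\dots,G_n)$ and the point
$$y:=\Big(\theta x_0,\ x_1,\dots,x_k,\ \tfrac{(1-\theta)x_0}{n},\dots,\tfrac{(1-\theta)x_0}{n}\Big)\in\sigma_{k+n}.$$
For every valuation $\nu$,
\begin{equation}\label{eq: twisted}
\ell_\nu(y)=A_{X,D_x}(\nu)-\theta x_0S_X(\nu)-\frac{(1-\theta)x_0}{n}\sum_{l=1}^n\nu(G_l).
\end{equation}

Suppose that $\nu$ is non-trivial and that $\ell_\nu$ has coefficients in $V$. At most $d$ of the $\nu(G_l)$ are non-zero. Hence $A_X(\nu)\in V$, and $\sum_l\nu(G_l)\leq2d\max_{a\in V}|a|$. In particular $\nu$ has the same vector as some $\nu_i$. So $A_{X,D_x}(\nu)-\theta x_0S_X(\nu)$ lies in a finite set of positive numbers that is independent of $n$.

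For $n\gg0$, we thus get $\ell_\nu(y)>0$ for all such $\nu$, and $y\in P(\fX_n)$ by Theorem \ref{thm: finite}(1). Now \eqref{eq: twisted} gives $A_{X,D_x}(\nu)\geq\theta x_0S_X(\nu)$ for every valuation $\nu$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: chambers}]
Take $C$ from Theorem \ref{thm: main1} for $\Phi^+$. Let $x,x'\in\Delta^k$ lie in the same cell. They have the same support, and the domain of any pair in $\mE(d,k,v,\Phi^+)$ contains both or neither. This settles K-semistability.

Suppose that $(X,D_x)$ has a special test configuration with K-semistable central fiber $(X',D'_x)$. Then $(X',\sum D'_j)\in\mE(d,k,v,\Phi^+)$, so $(X',D'_{x'})$ is also K-semistable. By Lemma \ref{lem: specialization}, the test configuration is special for $(X,D_{x'})$. Whether it is a product, or trivial, depends only on the support of the boundary. By symmetry and Theorem \ref{thm: known}(4), K-polystability and K-stability agree at $x$ and $x'$.

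Finally, $n$ affine forms on $\bR^k$ have at most $(2n+1)^k$ sign vectors, and here $n\leq(2C+1)^{k+1}$.
\end{proof}

\section{Examples}\label{sec: ex}

Let $H_1,\dots,H_k$ be hyperplanes in $\bP^d$, not necessarily distinct, and let $D_j:=(d+1)H_j$. By Fujita's criterion \cite{Fuj21}, $\Kss(\bP^d,\sum D_j)$ is the set of $x\in\overline{\Delta^k}$ such that
\begin{equation}\label{eq: fujita}
\sum_{H_j\supset W}x_j\leq\frac{{\rm codim}\,W}{d+1}\sum_{j=1}^kx_j\qquad\text{for every linear subspace }W\subset\bP^d.
\end{equation}
This set contains the origin, so these pairs lie in the set $\mE(d,k,v,\Phi)$ of Theorem \ref{thm: sharp}. For a subset $S\subset\{1,\dots,k\}$ with $d+1$ elements, put $p_S:=\frac1{d+1}\sum_{j\in S}e_j$. Then $p_S$ lies in the domain if and only if the $H_j$, $j\in S$, are linearly independent.

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
(1) For hyperplanes in general position, \eqref{eq: fujita} says that $x_i\leq\frac1{d+1}\sum_{j\geq1}x_j$ for all $i\geq1$. Every $p_S$ is then a vertex.

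(2) Realize $\bP^d$ as the space of non-zero polynomials $a_{d+1}z^{d+1}+\dots+a_0$ with $a_0=(-1)^{d+1}a_{d+1}$, up to scalars. For each $k$-th root of unity $\zeta$, let $H_\zeta$ consist of the polynomials vanishing at $\zeta$. For distinct $\zeta_1,\dots,\zeta_d$, the hyperplanes $H_{\zeta_i}$ meet in a single point, namely the polynomial with roots $\zeta_1,\dots,\zeta_d,(\zeta_1\cdots\zeta_d)^{-1}$.

Let $\mT$ be the set of $(d+1)$-element sets of $k$-th roots of unity with product $1$. Then $|\mT|=k^d/(d+1)!+O(k^{d-1})$, and two members of $\mT$ share at most $d-1$ elements. A subspace $W$ lying on more than ${\rm codim}\,W$ of the hyperplanes is a point, and the hyperplanes through it form a member of $\mT$.

For $S\in\mT$, the point $p_S$ is not in the domain. For $S\neq S'$ in $\mT$, the midpoint of $p_S$ and $p_{S'}$ does satisfy \eqref{eq: fujita}. Indeed, its coordinates are at most $\frac1{d+1}$, and $|S\cap S''|+|S'\cap S''|\leq2d$ for all $S''\in\mT$. So a linear inequality that holds on the domain fails for at most one $p_S$ with $S\in\mT$. At least $|\mT|$ inequalities are therefore needed.

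(3) Let $m=\lfloor k/2\rfloor\geq d+1$. Take $H_1,\dots,H_m$ general, and let each remaining $H_j$ equal one of them. Then $H_i\neq H_j$ if and only if the domain contains some $p_S$ with $i,j\in S$, for $i\neq j$. So the $m^{k-m}$ choices give distinct domains.

(4) Let $m=\lfloor(k-d-2)/2\rfloor$ and $M=(m+1)2^m$. For integers $1\leq n_1,\dots,n_m\leq2^m$, give the indices $1,\dots,k$ the weights
$$1,2,\dots,2^{m-1};\qquad n_1,\dots,n_m;\qquad M-2^m;\qquad \frac{dM+1-\sum n_i}{d+1}\ \ (d+1\text{ times});$$
and $0$ for a remaining index. The weights lie in $[0,M]$ and sum to $(d+1)M$. Dividing by $2(d+1)M$ gives a point of $\Delta^k$.

Let the hyperplanes indexed by a set $J$ coincide, and choose them generally otherwise. By \eqref{eq: fujita}, the pair is K-semistable at our point if and only if $J$ has total weight at most $M$. Let $J$ consist of the indices carrying $M-2^m$, $n_i$, and the binary digits of an integer $0\leq n<2^m$. The condition becomes $n_i+n\leq2^m$. These tests determine every $n_i$, so our $2^{m^2}$ points lie in different parts.

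For the last assertion, take integers $a>b\geq1$. Let $X$ be the toric del Pezzo surface whose fan has rays $(\pm a,-1)$ and $(\pm b,1)$. Its anticanonical polygon $\Pi$ has vertices $(0,\pm1)$ and $(\pm\frac2{a+b},\frac{b-a}{a+b})$. So $(-K_X)^2=\frac8{a+b}$, and the barycenter of $\Pi$ is $(0,\frac{b-a}{3(a+b)})$.

Let $D\in|-K_X|$ be the invariant divisor given by the lattice point $(0,1)\in\Pi$. The polygon of $-K_X-xD$ is $(1-x)\Pi+(0,x)$. A toric log Fano pair is K-semistable if and only if the barycenter of its polytope is the origin \cite{BB13, BJ20}. Here the barycenter is the origin exactly when
$$x=\frac{a-b}{4a+2b},$$
and the pair is then klt, because the origin is an interior point. This value runs through all rational numbers in $(0,\frac14)$. For $d>2$, take the product with $\bP^{d-2}$ and its toric boundary.
\end{proof}

\begin{remark}
The DCC in Theorem \ref{thm: main1} cannot be omitted, nor replaced by the ACC. Take distinct points $p,p',p'',q_1,\dots,q_{n-1}$ on $\bP^1$, and put $D_1=(1+\frac1n)p+\frac1n\sum q_i$ and $D_2=p'+p''$. By Fujita's criterion, the K-semistable domain is $\overline{\Delta^2}\cap\{x_1\leq nx_2\}$.
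\end{remark}

\begin{remark}
Two questions are left open. First, our constants are not explicit, since they depend on Theorem \ref{thm: acc}. The toric surfaces above show that the constant $C$ in Theorem \ref{thm: main1} must grow at least like $1/v$ for $d=2$ and $\Phi=\{2\}$. Second, the classes $K_X+B_x$ in this article lie on a ray. When they do not, the domains need not be polytopes \cite{LiZ24}, and one may ask whether $O(k^d)$ divisors still suffice to test K-semistability.
\end{remark}

\end{document}
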